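\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\tO}{\tilde O}
\newcommand{\tOm}{\tilde\Omega}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\OPT}{OPT}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator*{\avg}{avg}
\allowdisplaybreaks

\title{The Communication Complexity of Distributed Euclidean Clustering}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Suppose that $n$ points of $[\Delta]^d$ are divided among $s$ sites. We determine, up to polylogarithmic factors, the communication needed to compute a $(1+\eps)$-strong coreset for $k$-median and $k$-means, for every number of sites, every dimension and every $k\ge2$. In the coordinator model it is
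\[
sk+dk\log\Delta+\frac{dk}{\eps^2}\cdot\min\{1,s\eps^2\}^{3/(d+3)}
\]
bits, and in the blackboard model the term $sk$ becomes $s$. For $(k,z)$-clustering with any fixed $z\ge1$, our protocols save a factor of at least $\eps^{-2}$ in the accuracy term of Cohen-Addad, Wang, Woodruff and Zhou (2026), and they remove the factor $\log(n\Delta)$ that each site pays in the blackboard model. When the dimension is at least logarithmic, we obtain matching upper and lower bounds for every $z$ and on every connected communication network.
\end{abstract}

\section{Introduction}
In Euclidean $(k,z)$-clustering, a set $C\subset\R^d$ of at most $k$ centers is evaluated on a dataset $X$ by
\[
\cost(X,C)=\sum_{x\in X}\dist(x,C)^z .
\]
The exponent $z=1$ gives $k$-median and $z=2$ gives $k$-means. A \emph{$(1+\eps)$-strong coreset} is a positively weighted set $Y\subset\R^d$ with $\cost(Y,C)\in(1\pm\eps)\cost(X,C)$ for all such $C$. In the distributed problem, $X$ is a multiset of at most $n$ points of the grid $[\Delta]^d$, split arbitrarily into parts $X_1,\dots,X_s$ held by $s$ sites. The sites must produce a coreset of $X$ while exchanging few bits.

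Following \cite{BEL13,CSWZ16}, Cohen-Addad, Wang, Woodruff and Zhou \cite{CWWZ26} gave the best protocols known, which are listed in Figure~\ref{fig:table}. They sample a coreset and transmit each of its points in about $d$ bits. Recent streaming algorithms pay the same price per point \cite{WWXZ26}. The number of points cannot be reduced: up to polylogarithmic factors, the optimal size of a coreset drawn from the input is
\begin{equation}\label{eq:size}
\min\{k^{(2z+2)/(z+2)}\eps^{-2},\ k\eps^{-z-2}\}
\end{equation}
in unrestricted dimension \cite{CLSS22,HLW24,HHLX26}.

A bound on the number of points is not a bound on communication, however. The known communication lower bounds are $\Omega(sk)$ in the coordinator model \cite{CSWZ16} and, for one site, $\Omega(dk\log\Delta+dk\min\{\eps^{-2},d/\log d\})$ \cite{ZTHH24}. They leave a polynomial gap, and they do not say how the accuracy interacts with the number of sites.

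\subsection{Our Contributions}
Let $L=\log(sdk\log(2n\Delta)/\eps)$. The symbols $\tO$ and $\tOm$ hide factors $L^{O(1)}$, so they hide neither $\log n$ nor $\log\Delta$. Put
\[
\Gamma=\frac{\min\{k,\eps^{-z}\}^{\max\{0,1-2/z\}}}{\eps^2},
\qquad
B(t)=dk\log\Delta+
\begin{cases}
dk\eps^{-2}\min\{1,t\eps^2\}^{3/(d+3)},&1\le z\le2,\\
dk\Gamma,&z>2.
\end{cases}
\]
Thus $\Gamma\le\eps^{-\max\{2,z\}}$, and $B(t)\le dk\log\Delta+dk\Gamma$ for all $t$. Our upper bounds hold for all parameters. Our lower bounds assume, for a constant $c=c(z)$, that
\begin{equation}\label{eq:nondeg}
k\ge2,\qquad \Delta\ge k^{2/d}(d/\eps)^c,\qquad n\ge(sk/\eps)^c,\qquad\text{and, if $z>2$,}\quad d\ge c\log(k/\eps).
\end{equation}
The protocols succeed with probability $0.9$. The lower bounds hold for success probability $2/3$ and any number of rounds.

\paragraph{The coordinator model.}
Each site has a private channel to a coordinator, who holds no data and outputs the coreset.

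\begin{theorem}[Clustering in the coordinator model]\label{thm:coord}
A $(1+\eps)$-strong coreset for $(k,z)$-clustering can be computed with $\tO(sk+B(s\log\Delta))$ bits in the coordinator model. Under \eqref{eq:nondeg}, every protocol needs $\tOm(sk+B(s))$ bits.
\end{theorem}

The two expressions differ by a factor of at most $(\log\Delta)^{3/(d+3)}$. They agree up to a constant if $s\ge\eps^{-2}$, or $d\ge\log(1/\eps)$, or $d\ge\log\log\Delta$. For example, $k$-means in $\R^3$ costs about $k\sqrt s/\eps$ bits when $s\le\eps^{-2}$. In high dimension its accuracy term is $dk/\eps^2$ for every $s$.

In particular, the bounds of \cite{CWWZ26}, which are described there as optimal by comparison with coreset sizes, are not optimal as communication bounds. Even $d$ times the size \eqref{eq:size} exceeds $dk\Gamma$ by a power of $\min\{k,1/\eps\}$.

\paragraph{The blackboard model.}
Every message is seen by all sites, and the coreset must be a fixed function of what has been written.

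\begin{theorem}[Clustering in the blackboard model]\label{thm:bb}
A $(1+\eps)$-strong coreset for $(k,z)$-clustering can be computed with $\tO(s+B(s\log\Delta))$ bits in the blackboard model. Under \eqref{eq:nondeg}, every protocol needs $\tOm(s+B(s))$ bits.
\end{theorem}

\paragraph{General topologies.}
The sites and the coordinator are the $s+1$ vertices of a connected graph, and a bit is charged for every edge it crosses.

\begin{theorem}[Clustering on any network]\label{thm:net}
Let $R$ be the largest distance from the coordinator to a site. Then $\tO(sk+R\,dk(\log\Delta+\Gamma))$ bits suffice. If \eqref{eq:nondeg} holds and $d\ge\log(1/\eps)$, then $\tOm(sk+R\,dk(\log\Delta+\Gamma))$ bits are necessary on every connected graph.
\end{theorem}

\begin{figure}[htb]
\centering\small
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{|l|c|c|}\hline
Model & \cite{CWWZ26} & This work\\\hline\hline
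Coordinator & $sk+dk\log(n\Delta)+dk/\eps^4$ & $sk+dk\log\Delta+\gamma\,dk/\eps^2$\\
Blackboard & $(s+dk)\log(n\Delta)+dk/\eps^4$ & $s+dk\log\Delta+\gamma\,dk/\eps^2$\\
Graph with $m$ edges & $m\,(sk+dk\log(n\Delta)+dk/\eps^4)$ & $sk+R\,(dk\log\Delta+dk/\eps^2)$\\\hline
\end{tabular}
\caption{Bits of communication for $k$-means, up to $L^{O(1)}$. Here $\gamma=\min\{1,s\eps^2\log\Delta\}^{3/(d+3)}\le1$.}
\label{fig:table}
\end{figure}

\paragraph{Scope.}
Our theorems concern communication only, and we do not claim polynomial running time. As in \cite{CWWZ26}, the output need not be a subset of $X$. In high dimension it is not listed point by point: it is recovered from the transcript by a linear program of exponential size, and can then be compressed to the size \eqref{eq:size}. We leave open the factor $(\log\Delta)^{3/(d+3)}$, the case $k=1$, and the case $z>2$ in dimension below $c\log(k/\eps)$.

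\section{Preliminaries}
The exponent $z\ge1$ is fixed, and constants may depend on it. The letter $c$ denotes a sufficiently large constant that may change between statements. We take $\eps\le1/2$, $\Delta\ge2$ and logarithms to base $2$. A \emph{query} is a nonempty set $C$ of at most $k$ points, and $f_C(x)=\dist(x,C)^z$. An event holds \emph{with high probability} if its failure probability can be made $2^{-cL}$ for any constant $c$.

\begin{theorem}[\cite{CLSS22,HLW24}]\label{thm:offline}
Every finite weighted set has a weighted subset that is a $(1+\eps)$-coreset and whose size is at most \eqref{eq:size} times $\log^{O(1)}(k/\eps)$.
\end{theorem}

We make three simplifications for the upper bounds.

\paragraph{Accuracy.}
It suffices to obtain relative error $\eps L^{O(1)}$, because we can first divide $\eps$ by $L^{O(1)}$. We assume that this error is small and that $\eps$ is a power of two. It also suffices to bound the expected communication, because we can abort at a large constant multiple of it.

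\paragraph{Local coresets.}
Site $i$ applies Theorem~\ref{thm:offline} to $X_i$, adds $\eps$ to the weight of each retained point, and rounds the weights up to powers of $1+\eps$. Call the result $P_i$. The disjoint union $P$ of the $P_i$, with weights $w$, is a $(1+O(\eps))$-coreset of $X$ with $2^{O(L)}$ points. Its weights are at least $\eps$, and a distant query shows that they sum to at most $4n$. We work with $P$ from now on and write $\OPT=\min_C\cost(P,C)$.

\paragraph{Shared randomness.}
The tuple $(P_1,\dots,P_s)$ has a description of $2^{O(L)}$ bits. By Newman's theorem \cite{New91}, unlimited shared randomness can be replaced by a seed whose length is logarithmic in the input length, adding $0.01$ to the failure probability. Distributing this seed takes $O(sL)$ bits in each model. We therefore use shared randomness freely.

\section{Technical Overview}
\paragraph{Locating points without sending them.}
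We first choose $\tO(k)$ anchors whose cost is within $L^{O(1)}$ of optimal. We use batched adaptive sampling \cite{BMV12} with costs truncated as in online facility location \cite{Mey01}. The truncation makes the number of batches $L^{O(1)}$, which removes the term $s\log(n\Delta)$. Outside the blackboard model the sites never see the anchors. They learn their distances to them through a recursion on a spanning tree. The recursion is run in random ultrametrics, where its errors do not accumulate.

\paragraph{Many coarse samples and few precise ones.}
As in \cite{FL11,BEL13}, we estimate the difference between the cost of a point and that of its anchor. A random projection of $\tO(\alpha^{-2})$ bits determines this difference to precision $\alpha$ on its natural scale. We combine all precisions by multilevel Monte Carlo \cite{Gil08}. Precision $\alpha$ needs only $\tO(dk\Gamma\alpha^2)$ samples, so each level costs $\tO(dk\Gamma)$ bits.

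\paragraph{Cancellation between sites.}
In low dimension each site sends a small random reweighting of its points, and the errors of different sites cancel. Huang and Yi \cite{HY14} developed this use of discrepancy for distributed range counting. We need errors that are subgaussian for every query, with the right dependence on $k$. We obtain them from the walk of Lovett and Meka \cite{LM15} and an approximation bound for convex functions whose constant does not depend on $d$. For one site and fixed $d$, our exponent $2d/(d+3)$ is the one known for zonoids and subspace sketches \cite{BLM89,Mat96,LLW23,Sie25}.

\paragraph{Lower bounds.}
As in \cite{ZTHH24}, we query far-apart gadgets with pairs of opposite centers. We show that these queries reveal the Fourier transform of the data, in the spirit of \cite{BLM89,LWW21}. This lets the coordinator estimate many sums of one bit per site to within a fraction of their standard deviation. As in \cite{WZ12,HY14}, doing so forces the sites to reveal a constant fraction of their bits.

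\section{Distributed Clustering Protocols in the Blackboard Model}\label{sec:bb}
In this section the coordinator is any reader of the blackboard. The protocols communicate through three operations, which Section~\ref{sec:coord} implements in the other models.

The first is an \emph{upload}, in which any sites send messages that only the coordinator needs to read. On the blackboard it costs $O(s)$ bits plus the length of the messages. We use $L^{O(1)}$ rounds of uploads.

The second is to \emph{open} a point $a\in P$. The point is uploaded, and for each $x\in P$ the site holding $x$ obtains a number
\begin{equation}\label{eq:open}
\tilde d(x,a)\in\{0,1,2,4,\dots,2^J\},\qquad \|x-a\|\le\tilde d(x,a)\le\kappa\|x-a\|,
\end{equation}
where $J=\lceil\log(\sqrt d\Delta)\rceil$ and $\kappa=O(L)$. On the blackboard this needs nothing beyond the upload.

The third operation estimates sums.

\begin{lemma}\label{lem:sum}
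Let each site hold a vector of $q\le2^{O(L)}$ nonnegative numbers, whose nonzero entries have logarithms of magnitude $2^{O(L)}$. With high probability and $\tO(s+q)$ expected bits, everyone learns an estimate $\hat S\in[S,2S]$ of each coordinate sum $S$. After a further upload of $\tO(q/\eps^2)$ expected bits, the coordinator knows each sum up to a factor $1\pm\eps$.
\end{lemma}
\begin{proof}
We use Cohen's estimator \cite{Coh97}. For each entry $v$, its site draws $O(L)$ exponential variables of rate $v$ and rounds them to powers of $1.01$. With high probability each takes $O(L)$ bits. Before rounding, the minimum over the sites is exponential of rate $S$. Hence the average of the $O(L)$ minima estimates $1/S$ within a factor $1.1$.

To find the minima, the sites speak in random order and post only values that improve a current minimum. The $j$th speaker improves a given minimum with probability at most $1/j$. The expected number of posted values is therefore $O(qL^2)$.

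For the finer estimate, a site with entry $v>0$ uploads the name of that coordinate a Poisson number of times, with mean $cL\eps^{-2}v/\hat S$. The total count is Poisson with mean $cL\eps^{-2}S/\hat S$, and a Chernoff bound applies.
\end{proof}

\subsection{Bicriteria Algorithm}
The opened points are called \emph{anchors} and form a numbered set $A$. For $x\in P$, let $r(x)=\min_{a\in A}\tilde d(x,a)$, and let $a(x)$ attain the minimum. The site of $x$ knows $r(x)$ and the number of $a(x)$. Put $\Phi=\sum_xw(x)r(x)^z$.

\begin{lemma}\label{lem:anchors}
Using $\tO(k)$ openings and $O(L^2)$ sums with $q=1$, the sites can ensure $\Phi\le L^{O(1)}\OPT$ with high probability.
\end{lemma}
\begin{proof}
The first nonempty site opens one point. A \emph{trial} with guess $\Lambda$ uses the quantities
\[
\phi(x)=\min\{1,k\,w(x)r(x)^z/\Lambda\},\qquad S=\sum_x\phi(x),
\]
which are updated as points are opened. It repeats the following batch $cL$ times: estimate $S$, and if $S>0$, open each $x$ independently with probability $\min\{1,ckL\phi(x)/\hat S\}$. The trial succeeds if afterwards $\hat S\le6k$. In that case we also open the at most $6k$ points with $\phi(x)=1$, after which $\Phi\le6\Lambda$.

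We claim that a trial with $\Lambda\ge(2\kappa)^z\OPT$ succeeds with high probability. Fix a batch and an optimal cluster, with center $o$, of $\phi$-mass at least $S/(2k)$. Sort the cluster by distance to $o$, and take the shortest prefix of mass at least $S/(2k)$. With high probability a point of this prefix is opened. Every point $x$ from the last point of the prefix onward then has $r(x)\le2\kappa\|x-o\|$, and the earlier points have mass less than $S/(2k)$. Summing over all clusters, including the lighter ones, the new value of $S$ is at most
\[
S/2+k(2\kappa)^z\OPT/\Lambda\le S/2+k.
\]
Initially $S\le|P|\le2^{O(L)}$, so finally $S\le3k$. This proves the claim.

We binary search over the powers of two from $\eps/8$ to the first one above $4n(2\kappa\sqrt d\Delta)^z$, keeping all anchors. This takes $O(L)$ trials and, with high probability, $O(kL^3)$ openings. If $\eps/8$ succeeds, then $\Phi<\eps$, which forces $\Phi=0$. Otherwise some $\Lambda$ succeeds while $\Lambda/2$ fails, and $\Phi\le12(2\kappa)^z\OPT$.
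\end{proof}

We now fix the anchors. Let $W_a$ be the weight of the points with $a(x)=a$. By Lemma~\ref{lem:sum}, everyone learns $\hat\Phi\in[\Phi,2\Phi]$ and $\hat W_a\in[W_a,2W_a]$. If $\Phi=0$, then the anchors with weights $(1\pm\eps)W_a$ are a coreset, and both protocols below supply such weights. So assume $\Phi>0$, which implies $\Phi\ge\eps$. For a query $C$, define
\[
\rho(x)=r(x)+\dist(a(x),C),\qquad \Psi(C)=\sum_xw(x)\rho(x)^z .
\]
Since $\dist(x,C)\le\rho(x)\le2r(x)+\dist(x,C)$, we have
\begin{equation}\label{eq:psi}
\Phi\le\Psi(C)\le L^{O(1)}\cost(P,C).
\end{equation}

Call a weighted set $Y\subseteq[\Delta]^d$ \emph{admissible} if its total weight is at most $4n$ and $\cost(Y,A)\le\hat\Phi$. The set $P$ is admissible. The following net argument is proved in Appendix~\ref{app:net}.

\begin{lemma}\label{lem:net}
There is a family $\mathcal Q$ of $\exp(O(dkL))$ queries, determined by $A$, with the following property. If $Y$ is admissible and $\cost(Y,C)\in(1\pm\eps L^{O(1)})\cost(P,C)$ for all $C\in\mathcal Q$, then $Y$ is a $(1+\eps L^{O(1)})$-coreset of $P$.
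\end{lemma}

\subsection{$(1+\eps)$-Coreset Construction in Any Dimension}
\begin{lemma}\label{lem:point}
Let $r=r(x)>0$ and $\alpha=2^{-\ell}\in[\eps,1/2]$. The site of $x$ can upload $\tO(\alpha^{-2})$ bits from which the coordinator computes, for any query $C$, a number $F_\ell(x)\in[0,\rho(x)^z]$. For each fixed $C$, with probability at least $1-\eps$,
\begin{equation}\label{eq:point}
|F_\ell(x)-f_C(x)|\le4z\,2^{-\ell}r\rho(x)^{z-1}.
\end{equation}
\end{lemma}
\begin{proof}
Write $a=a(x)$. Let $G$ be a shared $b\times d$ matrix with independent $N(0,1/b)$ entries, where $b=\lceil cL/\alpha^2\rceil$. We use modular quantization, as in \cite{DGM21}. The site sends $r$, the number of $a$, and the integers $\lfloor(Gx)_j\sqrt b/(\alpha r)\rfloor$ modulo $\lceil8\sqrt b/\alpha\rceil$. The coordinator knows $Ga$. If $\|G(x-a)\|\le2r$, it recovers these integers, and hence a vector $y$ with $\|y-Gx\|\le\alpha r$. It computes
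\[
\min_{o\in C}\big(\|a-o\|+\|y-Go\|-\|G(a-o)\|\big),
\]
clips this value to $[0,\rho(x)]$, and lets $F_\ell(x)$ be its $z$th power.

Fix $o\in C$, and let $M$ be the compression of $G^\top G$ to $V=\operatorname{span}\{x-o,a-o\}$. Since $\dim V\le2$, chi-squared concentration gives $\|M-I\|\le\alpha$ with probability at least $1-\eps/k$. In that event $\|G(x-a)\|\le2r$. Moreover, the homogeneous function $h(v)=\|Gv\|-\|v\|$ on $V$ has gradient $(Mv-\|Gv\|v)/\|Gv\|$ at a unit vector $v$. This has norm at most $2\alpha/\sqrt{1-\alpha}\le3\alpha$. The estimate for $o$ therefore differs from $\|x-o\|$ by at most
\[
|h(x-o)-h(a-o)|+\alpha r\le4\alpha r .
\]
A union bound over $o$ and the mean value theorem give \eqref{eq:point}.
\end{proof}

\begin{lemma}\label{lem:high}
After uploads of $\tO(dk\Gamma)$ expected bits, the coordinator can compute a $(1+\eps L^{O(1)})$-coreset of $P$ with high probability.
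\end{lemma}
\begin{proof}
Let $p=\max\{0,1-2/z\}$ and $H=cdkL$. For $1\le\ell\le\log(1/\eps)$ and $\alpha=2^{-\ell}$, put
\[
T_\ell=\min\{|A|,(\alpha/\eps)^z\},\qquad N_\ell=HT_\ell^{p}\,\frac{\alpha^2}{\eps^2},\qquad
\pi(x)=\frac{r(x)^z}{\hat\Phi}+\frac1{|A|\hat W_{a(x)}} .
\]

\emph{The protocol.} The coordinator obtains $\tilde W_a\in(1\pm\eps)W_a$ from Lemma~\ref{lem:sum}. At level $\ell$, each $x$ with $r(x)>0$ is sampled an independent Poisson number of times, with mean $N_\ell w(x)\pi(x)$. For each sample, its site uploads the messages of Lemma~\ref{lem:point} for $F_\ell$ and $F_{\ell-1}$. Every message uses a fresh matrix, indexed by the site and a serial number. Here $F_0(x)=f_C(a(x))$, which needs no further message and satisfies \eqref{eq:point}. Since $\sum_xw(x)\pi(x)\le2$, each level uses $\tO(N_\ell/\alpha^2)=\tO(dk\Gamma)$ expected bits.

Fix a query $C$. For a sample $x$ at level $\ell$, let $Z_\ell(x)=F_\ell(x)-F_{\ell-1}(x)$ if
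\begin{equation}\label{eq:trunc}
|F_\ell(x)-F_{\ell-1}(x)|\le12z\alpha r\rho^{z-1}\qquad\text{and}\qquad\alpha r\ge\eps\rho,
\end{equation}
and let $Z_\ell(x)=0$ otherwise. Here and below $r,\rho,\pi,w$ are evaluated at $x$. The coordinator can compute
\[
\operatorname{Est}(C)=\sum_{a\in A}\tilde W_af_C(a)+\sum_\ell\ \sum_{\text{samples $x$ at level $\ell$}}\frac{Z_\ell(x)}{N_\ell\pi(x)} .
\]

\emph{Bias.} The first condition of \eqref{eq:trunc} fails with probability at most $2\eps$, and the discarded difference is then at most $\rho^z$. If only the second fails, the discarded difference is $O(\eps\rho^z)$. Telescoping and applying \eqref{eq:point} at the last level gives
\[
F_0(x)+\sum_\ell\E Z_\ell(x)=f_C(x)\pm O(\eps L)\rho^z .
\]
Points with $r=0$ have $F_0=f_C$. So, given the $\tilde W_a$, we have $\E\operatorname{Est}(C)=\cost(P,C)\pm O(\eps L)\Psi$, where $\Psi=\Psi(C)$.

\emph{Concentration.} The definition of $\pi$ gives $r^z/\pi\le2\Psi$ and $f_C(a(x))/\pi\le2|A|\Psi$. With \eqref{eq:trunc}, this shows that $\rho^z/\pi=O(T_\ell\Psi)$ whenever $Z_\ell(x)\ne0$. Also $T_\ell^{1-1/z}\le T_\ell^pT_\ell^{1/z}\le T_\ell^p\alpha/\eps$. Hence every term of level $\ell$ has magnitude
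\[
O\!\left(\frac{\alpha r\rho^{z-1}}{N_\ell\pi}\right)=O\!\left(\frac{\alpha T_\ell^{1-1/z}\Psi}{N_\ell}\right)=O\!\left(\frac{\eps\Psi}H\right).
\]
For the same points, $r^2\rho^{z-2}/\pi=O(T_\ell^p\Psi)$. Indeed, $r^2\rho^{z-2}$ is at most $r^z$ if $z\le2$, and it equals $(r^z)^{1-p}(\rho^z)^p$ otherwise. The variance of level $\ell$ is therefore
\[
\sum_x\frac{w\,\E Z_\ell(x)^2}{N_\ell\pi}=O\!\left(\frac{\alpha^2T_\ell^p\Psi}{N_\ell}\sum_xw\rho^z\right)=O\!\left(\frac{\eps^2\Psi^2}H\right).
\]
By Bernstein's inequality for compound Poisson sums, the level deviates from its mean by more than $\eps\Psi$ with probability $e^{-\Omega(H)}$. By a union bound and \eqref{eq:psi}, for some fixed $\eta=\eps L^{O(1)}$ we have $\operatorname{Est}(C)\in(1\pm\eta)\cost(P,C)$ for all $C\in\mathcal Q$.

\emph{Decoding.} The coordinator chooses, by a fixed rule, an admissible $Y$ with $\operatorname{Est}(C)\in(1\pm\eta)\cost(Y,C)$ for all $C\in\mathcal Q$. One exists, namely $P$, and Lemma~\ref{lem:net} applies to any choice.
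\end{proof}

\subsection{$(1+\eps)$-Coreset Construction in Low Dimension}
Assume now that $z\le2$, $d\le L$ and $\tau:=s\eps^2\log\Delta\le1$. A \emph{ring} consists of the points of one site with a given anchor and a given positive radius. Each site has at most
\[
K=(|A|+k)(J+1)=\tO(k\log\Delta)
\]
rings. Both $r$ and $\rho$ are constant on a ring. The main step is the following lemma, proved in Appendix~\ref{app:thin}.

\begin{lemma}\label{lem:thin}
Suppose a site has positive weights $v$ on $t\ge L^cK$ of its points, all of positive radius. Without communication, it can draw weights $v'\ge0$ on at most $7t/8$ of these points, with the same total on every ring, such that for every query $C$ and every $\lambda\in\R$,
\[
\E\exp\Big(\lambda\sum(v'-v)f_C\Big)\le\exp\left(\lambda^2L^{O(1)}\,\frac{(K/t)^{3/d}}t\Big(\sum vr^z\Big)\Big(\sum v\rho^z\Big)\right).
\]
\end{lemma}

\begin{lemma}\label{lem:low}
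After an upload of $\tO(k\eps^{-2}\tau^{3/(d+3)})$ bits, the coordinator has a $(1+\eps L^{O(1)})$-coreset of $P$ with high probability.
\end{lemma}
\begin{proof}
Let $\Phi_i$ and $\Psi_i(C)$ be the contributions of site $i$ to $\Phi$ and $\Psi(C)$. Put
\[
N=L^c\,k\log\Delta\cdot\tau^{-d/(d+3)},\qquad N_i=N(1+s\Phi_i/\hat\Phi).
\]
Then $\sum_iN_i\le2sN=2L^ck\eps^{-2}\tau^{3/(d+3)}$. Site $i$ merges its points of radius zero by anchor, which leaves at most $|A|\le N$ of them. It applies Lemma~\ref{lem:thin} repeatedly to its other points until at most $N_i$ remain. Let $Y$ be the union of the resulting weighted sets. Ring totals never change, so $\Phi_i$ and $\Psi_i(C)$ never change, and $Y$ is admissible.

At site $i$, the successive values of $t$ decrease geometrically and all exceed $N_i$. Also $\Phi_i/N_i\le2\Phi/(sN)$. So on every run, the coefficients of $\lambda^2$ in Lemma~\ref{lem:thin}, summed over all steps and sites, total at most
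\[
V=L^{O(1)}\frac{(K/N)^{3/d}}{sN}\,\Phi\,\Psi(C)\le L^{O(1)-c}\,\frac{\eps^2\Psi(C)^2}k .
\]
Here we used $(K/N)^{3/d}\le\tau^{3/(d+3)}$, which holds for large $c$. The exponential supermartingale of the steps gives
\[
\Pr\big[\,|\cost(Y,C)-\cost(P,C)|>\eps\Psi(C)\,\big]\le2\exp\big(-\eps^2\Psi(C)^2/(4V)\big).
\]
For large $c$ this allows a union bound over $\mathcal Q$. By \eqref{eq:psi} and Lemma~\ref{lem:net}, $Y$ is a $(1+\eps L^{O(1)})$-coreset.

It remains to upload $Y$. Add $\eps w(x)$ to each surviving weight of positive radius, and round all weights to powers of $1+\eps$. The weights then take $O(L)$ bits each. For each point send its weight, its radius and the number of its anchor. If $r(x)>0$, also send the integers $\lfloor x_j\sqrt d/(\eps r(x))\rfloor$ modulo $\lceil8\sqrt d/\eps\rceil$. Knowing $a(x)$, the coordinator locates $x$ to within $\eps r(x)$. These changes alter each cost by $O(\eps\Psi(C))$, and each point takes $O(dL)=\tO(1)$ bits.
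\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:bb}]
The anchors and the estimates $\hat\Phi,\hat W_a$ cost $\tO(s+dk\log\Delta)$ bits. If $z\le2$, $d\le L$ and $\tau\le1$, apply Lemma~\ref{lem:low}. Otherwise apply Lemma~\ref{lem:high}. This suffices when $d>L$, because $\tau\ge\eps^2\ge4^{-L}$ then gives $\tau^{3/(d+3)}\ge1/64$.
\end{proof}

\section{Distributed Clustering Protocols in the Coordinator Model and on General Topologies}\label{sec:coord}
The coordinator model is the star, for which $R=1$. We therefore treat an arbitrary connected graph and use a breadth-first tree rooted at the coordinator.

An upload of $b$ bits costs $O(s+Rb)$. The minima in Lemma~\ref{lem:sum} are computed up the tree and broadcast down, at cost $\tO(sq)$. The first nonempty site is found in the same way. It remains to implement \eqref{eq:open} without sending $a$ to the sites.

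\begin{lemma}\label{lem:dist}
Suppose the coordinator holds $a\in[\Delta]^d$. With high probability, the numbers \eqref{eq:open} can be computed for all $x\in P$ using $\tO(s)$ bits in total.
\end{lemma}
\begin{proof}
\emph{A random ultrametric.} We use a nested form of the hashing in \cite{DIIM04}. Let $q=\lceil cL\rceil$. Let $g_1,\dots,g_q$ be shared standard Gaussian vectors, and let $\xi_1,\dots,\xi_q$ be shared and uniform on $[0,2^J)$. For $0\le j<J$, the level-$j$ cell of $x$ is
\[
\big(\lfloor(8\ip{g_l}x+\xi_l)/2^j\rfloor\big)_{l\le q}.
\]
Level $J$ has a single cell. These partitions are nested. For $x\ne y$, let $u(x,y)=2^j$, where $j$ is the first level at which $x$ and $y$ share a cell, and let $u(x,x)=0$. Then $u$ is an ultrametric.

If $2^j<\|x-y\|$, then each coordinate of the two cells agrees with probability at most $\Pr[|N(0,1)|<1/8]\le1/8$. So $u(x,y)\ge\|x-y\|$ with high probability. Conversely, the cells differ with probability at most $8q\|x-y\|/2^j$. So $u(x,y)\le32q\|x-y\|$ with probability at least $1/2$. The minimum of $O(L)$ independent copies of $u(x,a)$ thus satisfies \eqref{eq:open} with $\kappa=32q$.

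\emph{Computing $u(x,a)$ exactly.} Consider a subtree in which some vertex holds a reference point $b$. We compute $u(x,b)$ for all points $x$ held in the subtree. A single vertex does this locally. A single edge is split into its two endpoints. A larger tree is split at a centroid into two edge-disjoint subtrees, each with at most two thirds of the edges.

In each part that holds a point, we find a point $y$ minimizing $u(y,b)$, by binary search over the $J+2$ possible values. To test a value, the holder of $b$ broadcasts an $O(L)$-bit fingerprint of the corresponding cell of $b$, or of $b$ itself for the value zero. The part returns the name of one matching point, if there is one. We then broadcast $u(y,b)$ and recurse on the part with reference $y$. For every $x$ in the part,
\[
u(x,b)=\max\{u(x,y),u(y,b)\}.
\]
Indeed, ``$\le$'' is the ultrametric inequality. For ``$\ge$'', we have $u(y,b)\le u(x,b)$ by the choice of $y$, and hence $u(x,y)\le u(x,b)$.

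A call sends $O(L^2)$ bits along each edge of its subtree. The subtrees at one depth are edge-disjoint, and the depth is $O(L)$.
\end{proof}

\begin{proof}[Proof of the upper bounds in Theorems~\ref{thm:coord} and~\ref{thm:net}]
Run the protocols of Section~\ref{sec:bb}. The sums and the $\tO(k)$ calls to Lemma~\ref{lem:dist} cost $\tO(sk)$ bits. The uploads cost $\tO(s+R\cdot B(s\log\Delta))$ bits.
\end{proof}

\section{Communication Lower Bounds}
We assume \eqref{eq:nondeg} and allow shared randomness. The blackboard can simulate the coordinator model, so blackboard lower bounds apply to both.

\subsection{The Terms Independent of $\eps$}
These bounds are known \cite{CSWZ16,ZTHH24}, and we recall the arguments.

If one site holds a $k$-subset of the grid, a coreset identifies it as the only query of cost zero. This needs $\Omega(\log\binom{\Delta^d}k)=\Omega(dk\log\Delta)$ bits.

On the empty input, each site must speak with constant probability, since it might hold the only point. This gives $\Omega(s)$.

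Finally, deciding whether $s$ subsets of a universe of size $k+1$ have a common element takes $\Omega(sk)$ bits in the coordinator model when $s\ge c\log k$ \cite{BEO13}. Identify the universe with grid points, and give each site the complement of its set. A common element exists exactly when some query has cost zero. For smaller $s$, the first bound already gives $\tOm(sk)$.

For the remaining term we may assume that $\eps$ is below a small constant, since otherwise that term is $O(dk)$. Put $D=\lceil\log(1/\eps)\rceil$.

\subsection{Estimating Many Sums}
Call two inputs \emph{confusable} if some function of $C$ approximates both of their costs within $1\pm\eps$ for all queries.

\begin{lemma}\label{lem:info}
Let the input of site $i\le t$ be determined by a string $\sigma_i\in\{0,1\}^U$, let the other sites be empty, and put $S_u=\sum_i\sigma_{iu}$. Suppose that a set $\mathcal G$ contains all but a $10^{-5}$ fraction of the tuples $(\sigma_i)$. Suppose also that any two confusable tuples in $\mathcal G$ satisfy $|S_u-S'_u|<\sqrt t/8$ for all but a $10^{-5}$ fraction of $u\in U$. Then computing a coreset takes $\Omega(t|U|)$ bits.
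\end{lemma}
\begin{proof}
Repeat the protocol $O(1)$ times and take the pointwise median of the resulting cost functions. This reduces the failure probability to $10^{-5}$. Choose a tuple in $\mathcal G$ for which the median is accurate, and let $\hat S$ be its vector of sums. For uniform strings and uniform $u$,
\begin{equation}\label{eq:decode}
\Pr\big[|\hat S_u-S_u|\ge\sqrt t/8\big]\le3\cdot10^{-5}.
\end{equation}
Fix the coins so that this remains true, and suppose that the transcript $\Pi$ has at most $t|U|/2$ bits.

Then $H(\sigma_{iu}\mid\Pi)\ge1/2$ on average over $i$ and $u$. The entropy of a bit is at most twice its standard deviation, so the conditional variances of the bits average at least $1/16$. A transcript corresponds to a combinatorial rectangle, so the sites remain independent given $\Pi$. Hence $V=\operatorname{Var}(S_u\mid\Pi)$ has mean at least $t/16$. Since $V\le t/4$, we have $V\ge t/32$ with probability at least $1/8$.

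Condition on such a pair $(u,\Pi)$, and let $Y=S_u-\hat S_u$. The fourth central moment of $Y$ is at most $3V^2+V\le35V^2$, so $\E Y^4\le280(\E Y^2)^2$. The Paley--Zygmund inequality gives $\Pr[Y^2\ge V/2]\ge1/1120$. The probability in \eqref{eq:decode} is therefore at least $1/8960$, a contradiction.
\end{proof}

\subsection{From Clustering Costs to Fourier Transforms}
For a finitely supported signed measure $\nu$ on the unit ball, define
\[
\|\nu\|_*=\sup_{\|u\|=1,\ |\beta|\le1}\Big|\int|\ip ux-\beta|\,d\nu(x)\Big|,\qquad\hat\nu(\omega)=\int e^{i\ip\omega x}d\nu(x).
\]
Let $\psi$ be a Lipschitz function on $[-1,1]$ whose derivative has total variation $\operatorname{TV}(\psi')$. Then $\psi(y)-\frac12\int|y-\beta|\,d\psi'(\beta)$ is affine, and so is a combination of $|y-1|$ and $|y+1|$. Consequently, for unit vectors $u$,
\begin{equation}\label{eq:ridge}
\Big|\int\psi(\ip ux)\,d\nu\Big|=O\big(\|\psi\|_\infty+\operatorname{TV}(\psi')\big)\,\|\nu\|_* .
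\end{equation}

\begin{lemma}\label{lem:fourier}
We have $|\hat\nu(\omega)|=O(1+\|\omega\|^2)\|\nu\|_*$. If $\lambda\ge1$ and $\omega\sim N(0,\lambda^2I_d)$, then $\E|\hat\nu(\omega)|^2=O(d^2\lambda^3)\|\nu\|_*^2$.
\end{lemma}
\begin{proof}
The first claim is \eqref{eq:ridge} for $\psi(y)=e^{i\|\omega\|y}$. By \eqref{eq:ridge} again, the function $\beta\mapsto\int e^{-|\ip ux-\beta|}d\nu$ on $\R$ is $O(e^{-|\beta|})\|\nu\|_*$. Its Fourier transform is $2\hat\nu(yu)/(1+y^2)$. By Plancherel's theorem,
\[
\int_0^\infty\frac{|\hat\nu(yu)|^2}{(1+y^2)^2}\,dy=O(\|\nu\|_*^2)\qquad\text{for every unit vector }u.
\]
The norm of $\omega$ is independent of its direction and has density $\chi_d(y/\lambda)/\lambda$, where $\chi_d$ is the chi density. These densities are uniformly bounded, and $y^4\chi_d(y)=d(d+2)\chi_{d+4}(y)$. Hence $(1+y^2)^2\chi_d(y/\lambda)/\lambda=O(d^2\lambda^3)$, which gives the second claim.
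\end{proof}

Let $T=40D^2$. Place $g=\lfloor k/2\rfloor$ unit balls, called \emph{gadgets}, on a lattice of spacing $10T$. Our inputs lie in these balls. We scale them by $\sqrt d/\eps$ and round to the grid, which is large enough by \eqref{eq:nondeg}. We keep using the original units, in which rounding moves each point by at most $\eps$. For two inputs, $\nu_b$ denotes the difference of their counting measures in gadget $b$, before rounding and in coordinates centered at the gadget.

\begin{lemma}\label{lem:kink}
If two confusable inputs have at most $M$ points per gadget, then $\avg_b\|\nu_b\|_*\le\eta M$, where $\eta=c\eps D^{2z}$.
\end{lemma}
\begin{proof}
For a set $C$ of one or two centers of norm at most $T+1$, let $e_b(C)=\int f_C\,d\nu_b$. Put $\osc_b=\sup e_b-\inf e_b$. Choose such a set $C_b$ in each gadget. Their union is a query under which every gadget is served by its own centers, so its cost is $O(gMT^z)$. Confusability, with the rounding error included, gives $|\sum_be_b(C_b)|=O(\eps gMT^z)$. The choices are arbitrary, so $\avg_b\osc_b=O(\eps MT^z)$.

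Fix $b$, a unit vector $u$ and $|\beta|\le1$. Write $y=x-\beta u$, so that $\|y\|\le2$, and define
\[
K_\theta(x)=\operatorname{sgn}\ip uy\cdot\frac{(1+2\theta\ip uy+\theta^2\|y\|^2)^{z/2}-(1-2\theta\ip uy+\theta^2\|y\|^2)^{z/2}}\theta .
\]
This is analytic in $\theta$ and $O(1)$ on the complex disk $|\theta|\le1/5$, and $K_0(x)=2z|\ip ux-\beta|$. For $\theta\in[1/T,1/10]$ and $o_\pm=(\beta\pm1/\theta)u$,
\[
K_\theta=\theta^{z-1}\big(f_{\{o_+\}}+f_{\{o_-\}}-2f_{\{o_+,o_-\}}\big).
\]
So $\varphi(\theta)=\int K_\theta\,d\nu_b$ satisfies $|\varphi|\le2\osc_b$ on $[1/T,1/10]$.

By Cauchy's estimates, the degree-$D$ Taylor polynomial $h$ of $\varphi$ is within $O(\eps M)$ of $\varphi$ on $[0,1/10]$. On that interval, Markov's inequality for polynomials gives $\|h'\|_\infty\le20D^2\|h\|_\infty=\frac T2\|h\|_\infty$. Hence $\|h\|_\infty\le2\max_{[1/T,1/10]}|h|$, and $|\varphi(0)|\le4\osc_b+O(\eps M)$. Take the supremum over $u,\beta$ and average over $b$.
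\end{proof}

\subsection{The Term Depending on $\eps$}
\begin{lemma}\label{lem:lblow}
If $d\le4D$, then $\tOm(k\eps^{-2}\min\{1,s\eps^2\}^{3/(d+3)})$ bits are necessary.
\end{lemma}
\begin{proof}
Let $\delta=cdD\eta$, with $\eta$ from Lemma~\ref{lem:kink}. Then $\eps\le\delta\le\eps D^{O(1)}\le1$. Put
\[
t=\min\{s,\lfloor\delta^{-2}\rfloor\},\qquad N=\lfloor(t\delta^2)^{-d/(d+3)}\rfloor .
\]
By a volume argument, the unit ball contains points $y_1,\dots,y_N$ at mutual distances at least $N^{-1/d}$. Let $U=[g]\times[N]$. Site $i\le t$ puts a point at $y_j$ in gadget $b$ if $\sigma_{i,(b,j)}=1$.

Take two confusable inputs, and let $\nu_{bj}=S_{(b,j)}-S'_{(b,j)}$. Let $\lambda=N^{1/d}\sqrt{2\ln(2N)}$ and $\omega\sim N(0,\lambda^2I_d)$. Then
\[
\E|\hat\nu_b(\omega)|^2=\sum_{j,j'}\nu_{bj}\nu_{bj'}e^{-\lambda^2\|y_j-y_{j'}\|^2/2}\ge\frac12\sum_j\nu_{bj}^2,
\]
because each off-diagonal exponential is at most $1/(2N)$. By Cauchy--Schwarz and Lemmas~\ref{lem:fourier} and~\ref{lem:kink} with $M=tN$,
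\[
\avg_{b,j}|\nu_{bj}|=O\big(d\lambda^{3/2}\eta t\sqrt N\big)=O\big(dD\eta\,(tN^{1+3/d})^{1/2}\big)\sqrt t\le10^{-6}\sqrt t .
\]
The last step uses $tN^{1+3/d}\le\delta^{-2}$. By Markov's inequality, Lemma~\ref{lem:info} applies with $\mathcal G$ the set of all tuples. It gives the bound $\Omega(gtN)=\Omega(k\delta^{-2}\min\{1,s\delta^2\}^{3/(d+3)})$.
\end{proof}

In higher dimension we must gain a factor $d$. We state the argument for an arbitrary arrangement of gadgets, since we use it twice.

\begin{lemma}\label{lem:lbhigh}
Let $\eps\le\eta\le1/(cD^2)$. Consider an arrangement of $G$ gadgets of dimension $d'\ge4D$. Suppose that any two confusable inputs with exactly $N\le\eps^{-2}$ unit vectors per gadget satisfy $\avg_b\|\nu_b\|_*\le\eta N$. Then $\Omega(Gd'/(\eta^2D^4))$ bits are necessary, even for one site.
\end{lemma}
\begin{proof}
Let $N=2^{d_0}\ge2$ be a sufficiently small constant multiple of $1/(\eta^2D^4)$. Then $d_0\le2D$ and $d_1=d'-d_0\ge d'/2$. The input string specifies vectors $v_{bj}\in\{\pm d_1^{-1/2}\}^{d_1}$ for $b\le G$ and $j\in\{0,1\}^{d_0}$. Gadget $b$ contains the unit vectors
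\[
\big(\sqrt{2/d_0}\,(j-\tfrac12\mathbf 1),\ v_{bj}/\sqrt2\big).
\]

Let $\theta=10^{-9}$, $I\in\{0,1\}^{d_0}$ and $\|y\|\le1$. At the frequency $(\pi\sqrt{d_0/2}\,I,\sqrt2\theta y)$, which has norm $O(D)$, the Fourier transform of gadget $b$ is $\sum_j(-1)^{\ip Ij}e^{i\theta\ip y{v_{bj}}}$ times a phase depending only on $I$. We linearize the imaginary part of this sum. Let $\psi(x)=\sin(\theta x)-\theta x$ and
\[
\xi_b^2=\avg_I\ \sup_{\|y\|\le1}\Big|\sum_j(-1)^{\ip Ij}\psi(\ip y{v_{bj}})\Big|^2 .
\]
The function $\psi$ is odd and $(\theta^2/2)$-Lipschitz on $[-1,1]$. For a uniform input, the $v_{bj}$ are independent and symmetric, so the signs may be replaced by independent random signs $\zeta_j$. By the contraction principle \cite[Theorem~4.12]{LT91}, applying a $1$-Lipschitz map that fixes $0$ to the coefficients of a Rademacher process at most doubles the $L_2$ norm of its absolute supremum. Thus $\E\xi_b^2\le\theta^4\E\|\sum_j\zeta_jv_{bj}\|^2=\theta^4N$. Let $\mathcal G$ consist of the inputs with $\avg_b\xi_b^2\le10^5\theta^4N$.

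Take two confusable inputs in $\mathcal G$, and let $p_b$ be the fraction of the bits of gadget $b$ on which they differ. Parseval's identity on the cube and Lemma~\ref{lem:fourier} give
\[
2\sqrt{p_bN}=\Big(\avg_I\Big\|\sum_j(-1)^{\ip Ij}(v_{bj}-v'_{bj})\Big\|^2\Big)^{1/2}\le\frac{O(D^2)\|\nu_b\|_*+\xi_b+\xi'_b}\theta .
\]
The average of the right side over $b$ is at most $O(D^2\eta N)+10^{-6}\sqrt N\le2\cdot10^{-6}\sqrt N$. Hence $\avg_bp_b\le10^{-6}$. Lemma~\ref{lem:info} with $t=1$ gives $\Omega(GNd_1)$.
\end{proof}

\begin{lemma}\label{lem:lbz}
If $z>2$ and $d\ge c\log(k/\eps)$, then $\tOm(dk\Gamma)$ bits are necessary, even for one site.
\end{lemma}
\begin{proof}
Now let $T=\min\{(k/2)^{1/z},1/(\eps D^3)\}$. If $T$ is below a large constant, then $\Gamma=O(\eps^{-2})$, and Lemmas~\ref{lem:kink} and~\ref{lem:lbhigh} suffice. Otherwise we follow the use of separated copies in \cite{HLW24}. Take $\lfloor T^z\rfloor$ groups at spacing $10T$, each with $h=\lfloor k/4\rfloor$ gadgets. Choose unit vectors $v_1,\dots,v_h$ in dimension $O(\log k)$ with pairwise inner products at most $1/2$. Within a group, the unit vector $x\in\R^{d'}$ of gadget $b$ is placed at $(10v_b,x,0)$, where $d'\ge d/2$. We scale and round as before.

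Fix a group, and serve every other group by one center at its origin. For each gadget $b$ of the fixed group, use either the center $(Tv_b,0,\sqrt{T^2+2T})$, or the pair $(Tv_b,\pm Tu,\sqrt{2T(1\pm\beta)})$ with $\|u\|=1$ and $|\beta|\le1$. This uses at most $k$ centers. Let $A_0=2T^2-18T+101$. The squared distance from a point to the centers of its own gadget is $A_0$ in the first case and $A_0-2T|\ip ux-\beta|$ in the second. To the centers of another gadget it is at least $A_0+6T$.

The total cost is $O(hNT^z)$. As in Lemma~\ref{lem:kink}, the oscillations over these choices therefore satisfy $\avg_b\osc_b=O(\eps NT^z)$ within the group. Each $\nu_b$ has total mass zero, so the first choice has $e_b=0$. For the second,
\[
(A_0-2T|y-\beta|)^{z/2}=A_0^{z/2}-zTA_0^{z/2-1}\big(|y-\beta|+\psi(y)\big),\qquad\|\psi\|_\infty+\operatorname{TV}(\psi')=O(1/T).
\]
By \eqref{eq:ridge}, $\|\nu_b\|_*\le O(T^{1-z})\osc_b+O(1/T)\|\nu_b\|_*$. Hence $\avg_b\|\nu_b\|_*=O(\eps TN)$ in every group. Lemma~\ref{lem:lbhigh} with $\eta=\Theta(\eps T)$ and $G=h\lfloor T^z\rfloor$ gives $\tOm(dkT^{z-2}/\eps^2)=\tOm(dk\Gamma)$.
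\end{proof}

\begin{proof}[Proof of the lower bounds in Theorems~\ref{thm:coord}--\ref{thm:net}]
For $z\le2$, use Lemma~\ref{lem:lblow} if $d\le4D$, and Lemmas~\ref{lem:kink} and~\ref{lem:lbhigh} otherwise. For $z>2$, use Lemma~\ref{lem:lbz}. Together with the terms independent of $\eps$, this proves Theorems~\ref{thm:coord} and~\ref{thm:bb}.

A coordinator can relay the messages of any network with overhead $O(L)$, so every network needs $\tOm(sk)$ bits. Next, give all the data to a site at distance $R$. The $R$ cuts between consecutive breadth-first layers are edge-disjoint. Choose one at random, and simulate its two sides by one site and a coordinator. If the network protocol uses $b$ bits, the simulation uses at most $b/R$ in expectation. Truncating it and repeating $O(1)$ times gives a one-site protocol with $O(b/R)$ bits. So $b=\tOm(R\cdot B(1))$. Finally, $B(1)=\Omega(dk(\log\Delta+\Gamma))$ when $d\ge\log(1/\eps)$.
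\end{proof}

\appendix
\section{Discretizing the Queries}\label{app:net}
\begin{proof}[Proof of Lemma~\ref{lem:net}]
Let $\delta_0=\eps^2/(4n)$ and $\Delta'=\sqrt d\Delta/\eps$. For each anchor $a$ and each power of two $\delta\in[\delta_0,8\Delta']$, take an $(\eps\delta/2)$-net of the ball of radius $\delta$ about $a$. Let $\mathcal Q$ consist of the queries whose centers lie in $A$ or in these nets. Then $\log|\mathcal Q|=O(dkL)$. Every point $o$ with $\dist(o,A)\le4\Delta'$ is within $\eps\dist(o,A)+\delta_0$ of an allowed center.

Suppose that some center of $C$ is within $3\Delta'$ of $A$. Centers farther than $4\Delta'$ from $A$ then serve no grid point. Delete them and round the others, obtaining $C'\in\mathcal Q$. Since $\dist(o,A)\le\|x-o\|+\dist(x,A)$, every grid point $x$ satisfies
\[
|\dist(x,C)-\dist(x,C')|\le\eps\dist(x,C)+\eps\dist(x,A)+\delta_0 .
\]
We have $4n\delta_0^z\le\eps^z\hat\Phi$, because $\hat\Phi\ge\eps$. So for every admissible $Y$, Minkowski's inequality gives
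\[
|\cost(Y,C)^{1/z}-\cost(Y,C')^{1/z}|\le\eps\cost(Y,C)^{1/z}+2\eps\hat\Phi^{1/z}.
\]
Apply this to $Y$ and to $P$. The hypothesis for $C'$ and \eqref{eq:psi} then give the claim for $C$.

If $C$ is at distance at least $3\Delta'$ from $A$, then $f_C$ is constant on the grid up to a factor $1\pm O(\eps)$. The previous case, applied to one center at distance exactly $3\Delta'$, shows that the total weights of $Y$ and $P$ agree up to $1\pm\eps L^{O(1)}$. This gives the claim for all remaining queries.
\end{proof}

\section{Subgaussian Reweighting for $(k,z)$-Clustering}\label{app:thin}
We prove Lemma~\ref{lem:thin}. We first find one small subspace that is close to all cost vectors, and then perturb the weights orthogonally to it. For functions $v,f$ on a finite set $Q$, we regard the product $vf$ as a vector in $\R^Q$.

\begin{lemma}\label{lem:width}
Let $Q$ be a finite set in a ball of radius $\delta$, with weights $v$, and let $m\ge1$ be real. There is a subspace $E\subseteq\R^Q$ of dimension at most $2(d+1)m$ such that every convex $\Lambda$-Lipschitz function $f$ on the ball satisfies
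\[
\dist(vf,E)^2=O(\Lambda^2\delta^2m^{-3/d})\,\|v\|_2^2 .
\]
The implied constant is absolute.
\end{lemma}
\begin{proof}
Scale so that $\delta=\Lambda=1$. First let $f$ be drawn from a finitely supported distribution. Choose subgradients $\nabla f(x)$ of norm at most $1$, and let $g(x)=\E\nabla f(x)$. We use the map $x\mapsto x+g(x)$, in the manner of Minty \cite{Min62} and Bronshtein \cite{Bro76}. Its image lies in a ball of radius $2$, which can be covered by at most $m$ sets of diameter $h=12m^{-1/d}$. Partition $Q$ accordingly. For $x,y$ in the same class,
\[
\|x-y\|^2+2\ip{x-y}{g(x)-g(y)}\le h^2,
\]
and both terms on the left are nonnegative. By convexity, $e_f=f(x)-f(y)-\ip{\nabla f(y)}{x-y}$ satisfies $0\le e_f\le\ip{x-y}{\nabla f(x)-\nabla f(y)}$. Hence $e_f\le2h$ and $\E e_f\le h^2/2$, so $\E e_f^2\le h^3$.

Let $M$ be the orthogonal projection onto the vectors $v\ell$ with $\ell$ affine on each class. Fixing one $y$ in each class, we get
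\[
\operatorname{tr}M\le(d+1)m,\qquad\E\,(vf)^\top(I-M)(vf)\le h^3\|v\|_2^2 .
\]

The set $\{0\preceq M\preceq I:\operatorname{tr}M\le(d+1)m\}$ is convex and compact. By the minimax theorem, for any finite family of functions it contains one $M$ with $(vf)^\top(I-M)(vf)\le h^3\|v\|_2^2$ for the whole family. By compactness, one $M$ works for all $f$. Let $E$ be the span of its eigenvectors with eigenvalue at least $1/2$. Then $\dim E\le2(d+1)m$, and the projection onto $E^\perp$ is at most $2(I-M)$.
\end{proof}

\begin{lemma}\label{lem:subspace}
Let $z\le2$ and $d\le L$. Let $Q$ consist of $q\ge L^cK$ points of one site, with positive radii and weights satisfying $v(x)r(x)^z\le\theta$. The site can determine a subspace $E\subseteq\R^Q$ of dimension at most $q/40$ such that for every query $C$,
\[
\dist(vf_C,E)^2\le L^{O(1)}(K/q)^{3/d}\,\theta\Big(\theta q+\sum_Qv\rho^z\Big).
\]
\end{lemma}
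\begin{proof}
\emph{Smoothing.} For $\delta>0$, let $\psi_\delta(y)=y^{z/2}$ for $y\ge\delta^2$, continued by its tangent line for $y<\delta^2$. Put $f^\delta(x)=\psi_\delta(\dist(x,C)^2)$. Then $0\le f^\delta-f_C\le\delta^z$, and $f^\delta=f_C$ wherever $\dist(x,C)\ge\delta$.

The function $\psi_\delta$ is an infimum of lines with slopes in $(0,\frac z2\delta^{z-2}]$. So for any point $p$, the function $\frac z2\delta^{z-2}\|x-p\|^2-f^\delta(x)$ is a supremum of convex quadratics, and is convex. On the ball of radius $\delta$ about $p$, its Lipschitz constant is $O((\delta+\dist(p,C))^{z-1})$. On the same ball, the same holds for the function built from $f^{\delta/2}$.

Apply Lemma~\ref{lem:width} with parameter $\mu\ge1$ to a set $Y\subseteq Q$ in this ball, and add the vector $v\|x-p\|^2$ to the subspace. We obtain a subspace of $\R^Y$, of dimension at most $5d\mu$ and independent of $C$, from which $vf^\delta$ and $vf^{\delta/2}$ have squared distance
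\begin{equation}\label{eq:local}
O\big(\delta^2(\delta+\dist(p,C))^{2z-2}\mu^{-3/d}\big)\sum_Yv^2 .
\end{equation}

Let $j_*=\lceil2\log q\rceil=O(L)$ and $m=q/(200d(j_*+1))\ge K$. With $r=r(x)$, write
\[
f_C=f^r+\sum_{j=0}^{j_*-1}\big(f^{2^{-j-1}r}-f^{2^{-j}r}\big)+\big(f_C-f^{2^{-j_*}r}\big).
\]
After multiplication by $v$, the last term has squared norm at most $\theta^2q4^{-j_*}\le\theta^2q(K/q)^{3/d}$. We give each other term its own subspace of dimension at most $5dm$.

\emph{The first term.} Each ring lies in a ball of radius $r$, and the site can find such a ball without knowing the anchor. Its center $p$ is within $2r$ of the anchor, so $r+\dist(p,C)\le3\rho$. Apply \eqref{eq:local} to each ring with $\mu=m/K$. Since $r\le\rho$ and $z\le2$, we have $r^2\rho^{2z-2}\le r^z\rho^z$. The total squared error is therefore $O((K/m)^{3/d}\,\theta\sum v\rho^z)$.

\emph{The $j$th difference.} For each radius $r$, let $\delta=2^{-j}r$. Choose a maximal $\delta$-separated subset of the points of that radius, and assign each such point to a chosen point within distance $\delta$. This divides $Q$ into $M$ cells, and $M\le K(3\cdot2^j)^d$ by a volume argument.

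The difference vanishes on a cell unless its chosen point is within $2\delta$ of $C$. Call these cells \emph{active}. There are at most $5^d$ of them for each center and each radius, and so at most $5^dK$ in total.

Give a cell $Y$ the parameter $\mu_Y=m(|Y|/q)^{1/3}M^{-2/3}$. By concavity, $\sum_Y\mu_Y\le m$. If $\mu_Y\ge1$, use \eqref{eq:local}. Otherwise use the zero subspace and the pointwise bound $\delta^z$. In both cases an active cell has squared error
\[
O\big(\theta^2\,4^{-jz}\,|Y|\,\mu_Y^{-3/d}\big)=O\big(\theta^2m^{-3/d}K^{2/d}q^{1/d}|Y|^{1-1/d}\big),
\]
because $M^{2/d}\le9\cdot4^jK^{2/d}$ and $z\ge1$. By H\"older's inequality, the sum of $|Y|^{1-1/d}$ over the active cells is at most $5K^{1/d}q^{1-1/d}$. The total squared error is $O(\theta^2q(K/m)^{3/d})$.

Let $E$ be the sum of these $j_*+1$ subspaces. Its dimension is at most $5dm(j_*+1)=q/40$. The triangle inequality and $q/m=O(L^2)$ finish the proof.
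\end{proof}

The next lemma is a continuous-time form of the partial coloring of \cite{LM15}.

\begin{lemma}\label{lem:walk}
Let $E\subseteq\R^q$ have dimension at most $q/16$ and contain the all-ones vector. There is a random $\sigma\in[-1,1]^q\cap E^\perp$ that always has at least $q/4$ coordinates equal to $-1$, and that satisfies $\E e^{\ip\sigma y}\le e^{16\dist(y,E)^2}$ for all $y$.
\end{lemma}
\begin{proof}
Run Brownian motion from the origin in $E^\perp$. When a coordinate reaches $\pm1$, freeze it, and continue along the directions of $E^\perp$ that fix all frozen coordinates. Let $\sigma$ be the position at time $16$, and let $U$ be the number of unfrozen coordinates. The quadratic variation of $\ip\sigma y$ is at most $16\dist(y,E)^2$, so $\E e^{\ip\sigma y}\le e^{8\dist(y,E)^2}$.

The space of allowed directions always has dimension at least $U-q/16$. Thus $q\ge\E\|\sigma\|^2\ge16(\E U-q/16)$, and $\E U\le q/8$. Condition on the event $U\le q/4$, which has probability at least $1/2$. The conditional law is symmetric under $\sigma\mapsto-\sigma$, so under it
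\[
\E e^{\ip\sigma y}=1+\E[\cosh\ip\sigma y-1]\le1+2\big(e^{8\dist(y,E)^2}-1\big)\le e^{16\dist(y,E)^2}.
\]
The coordinates sum to zero, so at most $q/2$ of them equal $1$. Hence at least $q/4$ equal $-1$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:thin}]
Let $Q$ consist of the $q=\lceil t/2\rceil$ points with the smallest values of $vr^z$. These values are at most $\theta=(\sum vr^z)/q$, where the sum is over all $t$ points. Take $E$ from Lemma~\ref{lem:subspace}. Add to it the all-ones vector and, for each ring, the restriction of $v$ to that ring. The dimension is now at most $q/40+K+1\le q/16$.

Draw $\sigma$ from Lemma~\ref{lem:walk}. Set $v'=v(1+\sigma)$ on $Q$ and $v'=v$ elsewhere. Ring totals are preserved because $\sigma\perp E$, and at least $q/4\ge t/8$ weights vanish. Finally, $\sum(v'-v)f_C=\ip\sigma{vf_C}$ and $\theta q\le\sum v\rho^z$. Lemmas~\ref{lem:subspace} and~\ref{lem:walk} now give the stated bound.
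\end{proof}

\begin{thebibliography}{WWXZ26}\small
\bibitem[BEL13]{BEL13} M.-F. Balcan, S. Ehrlich, Y. Liang. Distributed $k$-means and $k$-median clustering on general topologies. NIPS 2013.
\bibitem[BEO+13]{BEO13} M. Braverman, F. Ellen, R. Oshman, T. Pitassi, V. Vaikuntanathan. A tight bound for set disjointness in the message-passing model. FOCS 2013.
\bibitem[BLM89]{BLM89} J. Bourgain, J. Lindenstrauss, V. Milman. Approximation of zonoids by zonotopes. Acta Math., 1989.
\bibitem[BMV+12]{BMV12} B. Bahmani, B. Moseley, A. Vattani, R. Kumar, S. Vassilvitskii. Scalable $k$-means++. PVLDB, 2012.
\bibitem[Bro76]{Bro76} E. M. Bronshtein. $\eps$-entropy of convex sets and functions. Siberian Math. J., 1976.
\bibitem[CLSS22]{CLSS22} V. Cohen-Addad, K. G. Larsen, D. Saulpic, C. Schwiegelshohn. Towards optimal lower bounds for $k$-median and $k$-means coresets. STOC 2022.
\bibitem[Coh97]{Coh97} E. Cohen. Size-estimation framework with applications to transitive closure and reachability. JCSS, 1997.
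\bibitem[CSWZ16]{CSWZ16} J. Chen, H. Sun, D. P. Woodruff, Q. Zhang. Communication-optimal distributed clustering. NIPS 2016.
\bibitem[CWWZ26]{CWWZ26} V. Cohen-Addad, L. Wang, D. P. Woodruff, S. Zhou. Distributed algorithms for Euclidean clustering. arXiv:2603.08615.
\bibitem[DGM+21]{DGM21} P. Davies, V. Gurunathan, N. Moshrefi, S. Ashkboos, D. Alistarh. New bounds for distributed mean estimation and variance reduction. ICLR 2021.
\bibitem[DIIM04]{DIIM04} M. Datar, N. Immorlica, P. Indyk, V. Mirrokni. Locality-sensitive hashing scheme based on $p$-stable distributions. SoCG 2004.
\bibitem[FL11]{FL11} D. Feldman, M. Langberg. A unified framework for approximating and clustering data. STOC 2011.
\bibitem[Gil08]{Gil08} M. B. Giles. Multilevel Monte Carlo path simulation. Operations Research, 2008.
\bibitem[HHLX26]{HHLX26} J. Hu, L. Huang, J. Li, B. Xu. Tight coreset bounds for $(k,z)$-clustering in Euclidean and doubling metrics. arXiv:2610.34373.
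\bibitem[HLW24]{HLW24} L. Huang, J. Li, X. Wu. On optimal coreset construction for Euclidean $(k,z)$-clustering. STOC 2024.
\bibitem[HY14]{HY14} Z. Huang, K. Yi. The communication complexity of distributed $\eps$-approximations. FOCS 2014.
\bibitem[LLW23]{LLW23} Y. Li, H. Lin, D. P. Woodruff. The $\ell_p$-subspace sketch problem in small dimensions with applications to support vector machines. SODA 2023.
\bibitem[LM15]{LM15} S. Lovett, R. Meka. Constructive discrepancy minimization by walking on the edges. SIAM J. Comput., 2015.
\bibitem[LT91]{LT91} M. Ledoux, M. Talagrand. \emph{Probability in Banach Spaces}. Springer, 1991.
\bibitem[LWW21]{LWW21} Y. Li, R. Wang, D. P. Woodruff. Tight bounds for the subspace sketch problem with applications. SIAM J. Comput., 2021.
\bibitem[Mat96]{Mat96} J. Matou\v{s}ek. Improved upper bounds for approximation by zonotopes. Acta Math., 1996.
\bibitem[Mey01]{Mey01} A. Meyerson. Online facility location. FOCS 2001.
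\bibitem[Min62]{Min62} G. J. Minty. Monotone (nonlinear) operators in Hilbert space. Duke Math. J., 1962.
\bibitem[New91]{New91} I. Newman. Private vs.\ common random bits in communication complexity. Inf. Process. Lett., 1991.
\bibitem[Sie25]{Sie25} J. W. Siegel. Optimal approximation of zonoids and uniform approximation by shallow neural networks. Constr. Approx., 2025.
\bibitem[WWXZ26]{WWXZ26} L. Wang, D. P. Woodruff, S. Xie, S. Zhou. Space-optimal streaming algorithms via efficient encodings. arXiv:2611.40650.
\bibitem[WZ12]{WZ12} D. P. Woodruff, Q. Zhang. Tight bounds for distributed functional monitoring. STOC 2012.
\bibitem[ZTHH24]{ZTHH24} X. Zhu, Y. Tian, L. Huang, Z. Huang. Space complexity of Euclidean clustering. arXiv:2403.02971.
\end{thebibliography}

\end{document}
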